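\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title{Ladders, theta chains \& Hurwitz's problem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graph-theoretic form of Hurwitz's problem: which numerical semigroups record the jumps in the Baker--Norine ranks of the multiples of a vertex? We show that every primitive semigroup occurs, including Buchweitz's semigroup, which occurs on no smooth complex curve. We also show that the semigroups that occur have density one, whether they are ordered by genus or by Frobenius number. The graphs are obtained by gluing twice-marked pieces. One construction adds rungs to a banana graph. Another chains together cycles and theta graphs with prescribed special twists, and shows that density one in the genus ordering is attained by graphs on which every divisor is submodular.
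\end{abstract}

\section{Introduction}

This paper concerns a realization problem in the divisor theory of finite graphs. Its method comes from work of Pflueger and Solomon \cite{PS}, who glue twice-marked banana graphs to construct graphs with as few special divisors as possible. We use the same building blocks for the opposite purpose: to make the multiples of one vertex highly special, in a pattern chosen in advance. Our conventions on graphs are in Section \ref{ssec:conv}.

We describe the problem for curves, then for graphs with one marked vertex, and then explain the role of a second marked vertex.

\subsection{Weierstrass semigroups of curves}

Let $H\subseteq \Z_{\geq 0}$ be a set that contains $0$ and has finite complement. The elements of the complement are its \emph{gaps}. Their number is the \emph{genus} $g$, and the largest is the \emph{Frobenius number} $F$. We list the elements of $H$ as $0<s_1<s_2<\cdots$ and call $m=s_1$ the \emph{multiplicity}. If $H$ is closed under addition, it is a \emph{numerical semigroup}. This is automatic when $F<2m$, and such semigroups are called \emph{primitive}. Zhai \cite{Zhai} proved that the number of numerical semigroups of genus $g$ is asymptotic to a positive constant times $\varphi^g$, where $\varphi=(1+\sqrt5)/2$.

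On a smooth projective complex curve, the pole orders at a point $p$ of the functions regular away from $p$ form a numerical semigroup. Hurwitz \cite{Hur} asked which semigroups arise in this way. Eisenbud and Harris \cite{EH} realized the primitive semigroups of weight at most $g-2$, and Pflueger \cite{Pfl18} realized all semigroups of effective weight less than $g$. On the other hand, Buchweitz \cite{Buc} found an obstruction that rules out the primitive semigroup
\begin{equation}\label{eq:buch}
\langle 13,14,15,16,17,18,20,22,23\rangle .
\end{equation}
Kaplan and Ye \cite{KY} studied what proportion of semigroups occur. They showed that the semigroups of Eisenbud and Harris and those excluded by Buchweitz's obstruction both have density zero.

\subsection{Once-marked graphs and Weierstrass sets}

The rank function of Baker and Norine \cite{BN} allows the same questions to be asked of a graph.

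\begin{defi}
The \emph{Weierstrass set} of a graph $G$ with a marked vertex $v$ is
\[ H(G,v)=\{n\geq 0:\ r(nv)>r((n-1)v)\}. \]
\end{defi}

If $G$ has genus $g$, then by Riemann--Roch this set has exactly $g$ gaps, all less than $2g$ \cite[Lemma 4.2]{Bak}. It need not be a semigroup. Kang, Matthews and Peachey \cite{KMP} compared it with a second analog of the Weierstrass semigroup, defined by pole orders, and raised Hurwitz's problem for graphs. Borz\`i \cite{Bor} solved the problem for the second analog. For $H(G,v)$, which is called the rank Weierstrass set in \cite{Bor}, the problem was left open.

\begin{question}[{\cite[\S5]{Bor}}]\label{q:main}
Which sets, and in particular which numerical semigroups, have the form $H(G,v)$?
\end{question}

The closest earlier result is \cite[Theorem C]{Bor}: a set occurs if its successive differences are nonincreasing. This includes all Arf semigroups. Sets of this kind with $g$ gaps correspond to partitions of $g$, so there are only $e^{O(\sqrt g)}$ of them. Further examples come from complete graphs \cite{Bor} and from chains of cycles \cite{Pfl17}.

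\subsection{Twice-marked graphs and gluing}

On a graph with two marked vertices $u,v$, the \emph{twists} of a divisor $D$ are the divisors $D+au+bv$. The divisor $D$ is \emph{submodular} if
\[ r(D')-r(D'-u)-r(D'-v)+r(D'-u-v)\geq 0 \]
for every twist $D'$. This always holds on a curve, so it is a natural test of whether a graph resembles one. The ranks of the twists of a submodular divisor are encoded by a permutation of $\Z$, and when twice-marked graphs are glued end to end these permutations multiply by the Demazure product \cite{Pfl22}.

The idea we take from \cite{PS} is that the ranks at the end of a chain can be controlled one block at a time, with blocks that need not be cycles and need not have a common torsion order. In that paper the useful theta graphs are the \emph{non-recurrent} ones, for which a progression with difference $[u-v]$ rarely meets the effective classes of degree $1$. We construct theta graphs for which the progression meets these classes at a long, prescribed sequence of times. One such block moves many gaps at once.

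We also use a second gluing operation, which attaches a path along both marked vertices. Applied repeatedly to a banana graph it produces \emph{ladders}, and the rank formula for bananas in \cite{PS} remains valid for them.

\subsection{Summary of results}

Our first result answers Question \ref{q:main} completely in the primitive range.

\begin{theorem}\label{thm:prim}
Every primitive numerical semigroup is the Weierstrass set of a marked graph.
\end{theorem}

In particular the semigroup \eqref{eq:buch} occurs, so Buchweitz's obstruction has no counterpart for graphs. The theorem says that \emph{every} set with $F<2m$ occurs, and in this form it is sharp. The set $\{0,m,2m+1,2m+2,\ldots\}$ has $F=2m$ and does not occur, since $r(mv)\geq 1$ implies $r(2mv)\geq 2$.

Our second result solves the density problem for graphs.

\begin{theorem}\label{thm:density}
Almost every numerical semigroup is the Weierstrass set of a marked graph, in both of the following senses.
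\begin{enumerate}[label=\arabic*)]
\item There is a constant $\psi<\varphi$ such that only $O(\psi^g)$ numerical semigroups of genus $g$ fail to occur.
\item Among numerical semigroups with Frobenius number $F$, the proportion that occur tends to $1$ as $F\to\infty$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following criterion, which is proved in Section \ref{sec:ladders}. It does not require closure under addition.

\begin{theorem}\label{thm:ladder}
Let $H=\{0<s_1<s_2<\cdots\}$ have genus $g\geq1$ and multiplicity $m$, and let $k=F-g$ be the number of its positive elements below $F$. If
\[ g\leq 2m-2 \qquad\text{and}\qquad s_i-2i+k\leq 2m-4\quad\text{for } 1\leq i\leq k, \]
then $H=H(G,v)$ for a ladder $(G,u,v)$.
\end{theorem}

The same criterion shows that there are at least $2^{g-o(g)}$ Weierstrass sets of genus $g$ (Corollary \ref{cor:count}). So although almost every semigroup is a Weierstrass set, almost no Weierstrass set is a semigroup.

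We make no claim that divisors on ladders are submodular. In Section \ref{sec:chains} we show that imposing submodularity does not change the density in the genus ordering.

\begin{theorem}\label{thm:chain}
There is a constant $\psi<\varphi$ such that all but $O(\psi^g)$ numerical semigroups of genus $g$ have the form $H(G,v)$, where $(G,u,v)$ is a chain of cycles and theta graphs on which every divisor is submodular.
\end{theorem}

\begin{rema}
Ranks are unchanged by subdividing all edges equally, or by passing to the associated metric graph \cite{HKN}. These results therefore hold for simple graphs and for tropical curves as well.
\end{rema}

\begin{rema}
We do not obtain a complete answer to Question \ref{q:main} when $F\geq 2m$. In particular, we do not know whether there is any numerical semigroup that fails to occur.
\end{rema}

\section{Background}

\subsection{Conventions and basic facts}\label{ssec:conv}

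Graphs are finite, connected and loopless, and may have parallel edges. For $f:V(G)\to\Z$, the principal divisor $\dv f$ has coefficient $\sum (f(x)-f(y))$ at $x$, where the sum is over the edges $xy$ at $x$. We write $\sim$ for linear equivalence, $|D|$ for the set of effective divisors equivalent to $D$, and $K=\sum_x(\operatorname{val}(x)-2)x$ for the canonical divisor. From \cite{BN} we use the Riemann--Roch formula
\[ r(D)-r(K-D)=\deg D-g+1 \]
and the inequality $r(D+E)\geq r(D)+r(E)$, valid when $r(D),r(E)\geq0$.

We also use two elementary facts. If $\dv f$ and $\dv f'$ are both nonnegative at $x$, then so is $\dv\min(f,f')$. If $\dv f$ is nonnegative away from a vertex $v$, then $f$ attains its minimum at $v$.

A \emph{banana graph} consists of two vertices joined by several paths, called strands. A \emph{theta graph} is a banana graph with three strands. The \emph{torsion order} of a twice-marked graph $(G,u,v)$ is the order of $[u-v]$ in the Jacobian. A cycle of length $n\geq2$ marked at adjacent vertices has torsion order $n$. A \emph{chain} is formed from a sequence of twice-marked graphs by identifying the second marked vertex of each with the first marked vertex of the next.

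\subsection{Attaching a cycle or a theta graph}

Suppose $G^+$ is formed by identifying a vertex $w$ of $G$ with a vertex $u$ of $B$. For divisors $D_1$ on $G$ and $D_2$ on $B$,
\begin{equation}\label{eq:glue}
r_{G^+}(D_1+D_2)=\min_{\ell\in\Z}\big\{r_G(D_1+\ell w)+r_B(D_2-(\ell+1)u)+1\big\}.
\end{equation}
This is \cite[Proposition 3.15]{Pfl22}; see also \cite[\S6.3]{PS}. It is the Demazure product rule, written in terms of ranks.

\begin{defi}
Let $(B,u,v)$ be a twice-marked cycle or theta graph, of genus $\gamma\in\{1,2\}$. Its \emph{recurrence set} is
\[ R(B)=\{n\geq1:\ |nv-(n-\gamma+1)u|\neq\emptyset\}. \]
\end{defi}

For a cycle, $R(B)$ consists of the positive multiples of the torsion order. For a theta graph it always contains $1$. The cycle case of the next lemma is the displacement rule of \cite{Pfl17}.

\begin{lemma}\label{lem:attach}
Let $(G,w)$ be a marked graph with Weierstrass set $H$. Attach $(B,u,v)$ by identifying $u$ with $w$, obtaining a graph $G^+$ of genus $g^+$. If $\gamma=2$, assume that $R(B)\cap[1,2g^++1]$ contains no two consecutive integers. Then the gaps of $H(G^+,v)$ are $1,\ldots,\gamma$ together with one number for each gap $x$ of $H$, namely
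\[
\begin{cases}
x+\gamma+1 & \text{if } x+\gamma\in R(B)\text{ and } x+1\in H,\\
x+\gamma & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\rho(n)=r_G(nw)+1$ and $\rho^+(n)=r_{G^+}(nv)+1$. Fix $n$ with $\gamma\leq n\leq 2g^+$, and let $D_d=nv-(n-d)u$, a divisor of degree $d$ on $B$. By \eqref{eq:glue},
\[ \rho^+(n)=\min_{d}\{\rho(n-1-d)+r_B(D_d)+1\}. \]
If $\gamma=2$, then $D_0\not\sim0$, since otherwise $n,n+1\in R(B)$. Similarly $D_2\not\sim K_B$, since otherwise $n-1,n\in R(B)$. Hence in either genus, $r_B(D_d)+1$ is $0$ for $d\leq\gamma-2$ and is $d-\gamma+1$ for $d\geq\gamma$. For $d=\gamma-1$ it equals $\delta$, where $\delta=1$ if $n\in R(B)$ and $\delta=0$ otherwise. Since $\rho$ increases in steps of $0$ or $1$,
\[ \rho^+(n)=\min\{\rho(n-\gamma+1),\ \rho(n-\gamma)+\delta,\ \rho(n-\gamma-1)+1\}. \]
This equals $\rho(n-\gamma)+1$ if $n\in R(B)$, $n-\gamma\notin H$ and $n-\gamma+1\in H$. Otherwise it equals $\rho(n-\gamma)$. In particular $\rho^+(\gamma)=1$, so $1,\ldots,\gamma$ are gaps. All gaps are less than $2g^+$, so these values determine the remaining gaps, which are as stated.
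\end{proof}

\begin{example}\label{eg:cycles}
By induction, a chain of $g$ cycles of torsion order $2$ has gaps $1,3,\ldots,2g-1$. A cycle followed by cycles of torsion orders $2,4,\ldots,2g-2$ has gaps $1,\ldots,g-1$ and $2g-1$.
\end{example}

\section{Weierstrass Sets of Ladders}\label{sec:ladders}

In this section we prove Theorems \ref{thm:prim} and \ref{thm:ladder}. We first show that the Weierstrass set of a ladder is determined by the cost of sending chips from one marked vertex to the other. We then show that a new rung can be tuned to prescribe one more of these costs.

\subsection{Rank computations on ladders}

\begin{defi}
A \emph{ladder} consists of two paths $x_0,\ldots,x_n$ and $y_0,\ldots,y_n$, together with one or more \emph{rungs}. Each rung is a path of positive length joining $x_i$ to $y_i$ for some $i$, and several rungs may have the same endpoints. The marked vertices are $v=x_n$ and $u=y_n$.
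\end{defi}

A ladder with $g+1$ rungs has genus $g$, and a ladder with $n=0$ is a banana graph. The next formula extends \cite[Corollary 2.24]{PS}. It is a case of the rank formula of Kawaguchi and Yamaki for hyperelliptic graphs \cite{KaYa}, and we include a short proof.

\begin{prop}\label{prop:rank}
Let $D$ be an effective divisor on a ladder of genus $g$, and let $p$ be the largest integer with $|D-p(u+v)|\neq\emptyset$. Then $r(D)=\max\{p,\ \deg D-g\}$.
\end{prop}

\begin{proof}
Let $\iota$ be the automorphism that exchanges each $x_i$ with $y_i$ and reverses every rung. Firing one side of the cut formed by the edges $x_ix_{i+1}$ and $y_iy_{i+1}$ gives $x_i+y_i\sim x_{i+1}+y_{i+1}$. Firing symmetric segments of the rungs then shows that $x+\iota x\sim u+v$ for every vertex $x$. Hence $r(u+v)\geq1$, and $r(D)\geq\max\{p,\deg D-g\}$. The divisor $K$ is $\iota$-invariant and the fixed vertices of $\iota$ are bivalent, so $K\sim(g-1)(u+v)$.

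Write $D\sim p(u+v)+E$ with $E$ effective of degree $e$. By the choice of $p$ we have $|E-u-v|=\emptyset$, and so $|\iota E-u-v|=\emptyset$. Since $E+\iota E\sim e(u+v)$,
\[ K-D\sim \iota E+(g-1-p-e)(u+v). \]
If $p+e\geq g$, then $|K-D|=\emptyset$ and $r(D)=\deg D-g$. Otherwise put $D'=D+(g-p-e)(u+v)$. Then $K-D'\sim\iota E-u-v$, so $r(D')=\deg D'-g=g-e$. Since $r(D')\geq r(D)+g-p-e$, we obtain $r(D)\leq p$.
\end{proof}

\begin{defi}
For a twice-marked graph $(G,u,v)$ and $i\geq1$, the $i$th \emph{cost} is
\[ c_i(G)=\min\{a:\ |av-iu|\neq\emptyset\}. \]
\end{defi}

Taking $D=nv$ in Proposition \ref{prop:rank} gives the following.

\begin{coro}\label{cor:cost}
On a ladder of genus $g$, the $i$th positive element of $H(G,v)$ is $i+\min\{c_i(G),g\}$.
\end{coro}

\subsection{Transmitting chips between the marked vertices}

When two graphs are glued along both marked vertices, functions on them can be combined only if they have the same value of $f(u)-f(v)$. We therefore keep track of this difference along with the costs.

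\begin{defi}
Let $(G,u,v)$ be a twice-marked graph with $u\neq v$. A function $f:V(G)\to\Z$ is \emph{admissible} if $f(v)=0$ and $\dv f$ is nonnegative away from $u$ and $v$. Its \emph{height} is $f(u)$, its \emph{input} is $-(\dv f)(v)$, and its \emph{output} is $(\dv f)(u)$. For $a\geq0$, let $\tau_G(a)$ be the largest output, and $h_G(a)$ the largest height, of an admissible function with input at most $a$.
\end{defi}

Thus $\tau_G(a)$ is the largest $b$ with $|av-bu|\neq\emptyset$, and $c_i(G)$ is the least $a$ with $\tau_G(a)\geq i$. To see that $h_G(a)$ is finite, replace an admissible $f$ of positive height by $\min(f,f(u))$. This keeps the height, does not increase the input, and makes the output nonnegative. Then $av+\dv f$ is effective, and there are only finitely many such $f$. Both $\tau_G$ and $h_G$ are nonnegative and nondecreasing.

The next lemma is a form of the least action principle of chip-firing.

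\begin{lemma}\label{lem:least}
Let $a\geq0$.
\begin{enumerate}[label=\arabic*)]
\item Every admissible function of height at most $h_G(a)$ has output at most $\tau_G(a)$.
\item Some admissible function has input at most $a$, height $h_G(a)$, and output $\tau_G(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be admissible with input at most $a$ and height $h_G(a)$. Let $f'$ be admissible of height at most $h_G(a)$. Add the constant $h_G(a)-f'(u)$ to $f'$ at every vertex other than $v$. The result $f''$ is admissible, and its output is at least that of $f'$. The functions $f$ and $f''$ agree at $u$ and at $v$. Therefore $\min(f,f'')$ is admissible, with height $h_G(a)$, input at most $a$, and output at least that of $f'$. This proves 1). For 2), take $f'$ to have input at most $a$ and output $\tau_G(a)$.
\end{proof}

\begin{lemma}\label{lem:stems}
Form $G'$ from $(G,u,v)$ by attaching a path of length $L$ at each marked vertex and moving the marks to the free ends. Then
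\[ \tau_{G'}(a)=\tau_G(a)\qquad\text{and}\qquad h_{G'}(a)=h_G(a)+(a+\tau_G(a))L. \]
\end{lemma}

\begin{proof}
The new edges are bridges, so the new marked vertices are equivalent to the old ones and $\tau$ is unchanged.

Let $f$ be admissible on $G'$ with input at most $a$, and measure slopes on the two paths in the direction from the new $v$ to the new $u$. On each path the slopes are nonincreasing. On the first path they are at most $a$, so the restriction of $f$ to $G$, after subtracting a constant, is admissible with input at most $a$. This restriction has height at most $h_G(a)$ and output at most $\tau_G(a)$. The slopes on the second path are therefore at most $\tau_G(a)$. This proves the upper bound on $h_{G'}(a)$. It is attained by extending the function of Lemma \ref{lem:least}(2) with slope $a$ on the first path and slope $\tau_G(a)$ on the second.
\end{proof}

\begin{rema}
This rule for heights resembles the recursion for Amini's logarithmic tree factorials \cite{Ami}, although we do not use that theory.
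\end{rema}

\subsection{Adding a rung}

\begin{prop}\label{prop:rung}
Let $G$ be a ladder. Suppose that $1\leq a_0\leq a_1<2a_0$ and $\tau_G(a_0)=\tau_G(a_1)=b$. Then there is a ladder $G^+$ with one more rung such that
\[ c_i(G^+)=c_i(G)+1\ \ (1\leq i\leq b),\qquad c_{b+1}(G^+)=a_0+1,\qquad c_{b+2}(G^+)\geq a_1+3. \]
\end{prop}

\begin{proof}
Let $L=h_G(a_1)+1$, form $G'$ as in Lemma \ref{lem:stems}, and put $\ell=h_{G'}(a_0)$. The function $h_{G'}$ is strictly increasing, we have $\ell\geq(a_0+b)L\geq1$, and
\begin{equation}\label{eq:double}
h_{G'}(a_1)<(a_1+b+1)L\leq(2a_0+b)L\leq2\ell .
\end{equation}
Obtain $G^+$ by joining the marked vertices of $G'$ with a path $P$ of length $\ell$.

An admissible function on $G^+$ is a pair of admissible functions of equal height on $G'$ and $P$. Their inputs add, and so do their outputs. On $P$, admissible means concave. So a function of height $T$ on $P$ has input at least $\lceil T/\ell\rceil$ and output at most $\lfloor T/\ell\rfloor$, and both bounds can be attained at once. We claim that
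\begin{equation}\label{eq:newtau}
\tau_{G^+}(a+1)=\begin{cases}\tau_G(a)&\text{if }0\leq a<a_0,\\ b+1&\text{if } a_0\leq a\leq a_1+1.\end{cases}
\end{equation}

For the lower bounds, apply Lemma \ref{lem:least}(2) on $G'$. If $a<a_0$, use height $h_{G'}(a)<\ell$, at which $P$ needs input at most $1$ and gives output $0$. If $a\geq a_0$, use height $h_{G'}(a_0)=\ell$, at which $P$ has input and output $1$.

For the upper bounds, let $f$ be admissible on $G^+$ with input at most $a+1$. We may assume its output is positive. Then $f$ attains its minimum at $v$ and not at $u$, so its height $T$ is positive and $P$ uses input at least $1$.
\begin{itemize}
\item Suppose $a<a_0$. The input on $G'$ is at most $a$, so $T\leq h_{G'}(a)<\ell$. The output is at most $\tau_G(a)$ on $G'$ and at most $0$ on $P$.
\item Suppose $a_0\leq a\leq a_1+1$ and $T\leq\ell$. The output is at most $b$ on $G'$, by Lemma \ref{lem:least}(1), and at most $1$ on $P$.
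\item Suppose $a_0\leq a\leq a_1+1$ and $T>\ell$. Now $P$ uses input at least $2$, so the input on $G'$ is at most $a_1$ and the output there is at most $b$. By \eqref{eq:double} we have $T<2\ell$, so the output on $P$ is at most $1$.
\end{itemize}
This proves \eqref{eq:newtau}. Since $1\leq c_i(G)\leq a_0$ for $1\leq i\leq b$, the stated costs follow.
\end{proof}

We can now prescribe the elements of a Weierstrass set in increasing order, using one rung for each.

\begin{proof}[Proof of Theorem \ref{thm:ladder}]
Let $M$ be the largest of $g-k-2$ and the numbers $s_i-2i$ for $1\leq i\leq k$. The hypotheses say that $M+k\leq2m-4$. For $i\leq k$, the number $s_i-i$ counts the gaps below $s_i$ and is at most $g-1$. Hence $M\leq g-2$. We also have $k\leq m-2$: for $k\geq1$ this is the hypothesis with $i=1$, and for $k=0$ it follows from $1\leq g\leq 2m-2$. In particular $g+1-k\geq2$.

We construct ladders $G_0,\ldots,G_k$ such that $G_j$ has genus $g-k+j$ and
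\begin{equation}\label{eq:induct}
c_i(G_j)=s_i-i-(k-j)\ \ (1\leq i\leq j),\qquad c_{j+1}(G_j)\geq M+2j-k+2.
\end{equation}
Let $G_0$ be the banana graph with $g+1-k$ strands of length $1$. Its first cost is $g+1-k$, so \eqref{eq:induct} holds for $j=0$.

Given $G_{j-1}$, put
\[ a_0=s_j-k-1,\qquad a_1=M+2j-k-1. \]
Then $a_0\geq m-k-1\geq1$, and $a_0\leq a_1$ by the definition of $M$. Since $s_j\geq m+j-1$,
\[ 2a_0\geq 2m-4+2j-2k\geq M+2j-k>a_1 . \]
By \eqref{eq:induct} we have $c_j(G_{j-1})>a_1$, and if $j>1$ we have $c_{j-1}(G_{j-1})=s_{j-1}-k\leq a_0$. Hence $\tau_{G_{j-1}}$ equals $j-1$ at both $a_0$ and $a_1$. Proposition \ref{prop:rung} now gives a ladder $G_j$ satisfying \eqref{eq:induct}.

The ladder $G_k$ has genus $g$. Its costs are $c_i=s_i-i$ for $i\leq k$, and $c_{k+1}\geq M+k+2\geq g$. Since $s_i=i+g$ for $i>k$, Corollary \ref{cor:cost} gives $H(G_k,v)=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
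The semigroup of genus $0$ occurs on a single vertex, so let $g\geq1$ and $F<2m$. The gaps lie in $[1,2m-1]\setminus\{m\}$, so $g\leq2m-2$. For $2\leq i\leq k$ we have $s_i\leq F-1-(k-i)$, and hence
\[ s_i-2i+k\leq2m-2-i\leq2m-4. \]
For $i=1$ the required inequality is $k\leq m-2$. It fails only when the gaps are $1,\ldots,m-1$ and $2m-1$, and this semigroup occurs in Example \ref{eg:cycles}. In every other case Theorem \ref{thm:ladder} applies.
\end{proof}

\begin{example}
For $H=\langle3,5,7\rangle$ we have $g=3$ and $k=1$, and the construction gives $L=\ell=1$. The ladder is a $4$-cycle $v,x_0,y_0,u$ with the edge $x_0y_0$ tripled. For Buchweitz's semigroup \eqref{eq:buch} we have $g=16$ and $k=9$, so the ladder is a banana graph with $8$ strands to which $9$ rungs have been added.
\end{example}

\begin{coro}\label{cor:count}
Let $g\geq3$ and $k=\lfloor(g-1)/2\rfloor$. There are at least $\frac1{k+1}\binom{2k}{k}$ Weierstrass sets of genus $g$. Consequently the proportion of Weierstrass sets of genus $g$ that are semigroups tends to $0$ exponentially.
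\end{coro}

\begin{proof}
Put $m=g-k+1$. Divide $[m,m+2k-1]$ into $k$ elements and $k$ gaps, so that every initial segment has at least as many elements as gaps. The number of ways to do so is the stated Catalan number. Let the remaining gaps be $1,\ldots,m-1$. Then $s_i-2i\leq m-2$ for $i\leq k$, and we have $k\leq m-2$ and $g\leq2m-2$. So Theorem \ref{thm:ladder} applies. The last assertion follows from Zhai's theorem, since $\varphi<2$.
\end{proof}

\section{Typical Numerical Semigroups}

In this section we check that almost every semigroup satisfies the hypotheses of Theorem \ref{thm:ladder}. We use two counting results.
\begin{enumerate}[label=(\Alph*)]
\item (Zhu \cite[\S1]{Zhu}.) For each $0<\varepsilon<1$ there is $\psi<\varphi$ such that only $O(\psi^g)$ numerical semigroups of genus $g$ have $F>(2+\varepsilon)m$.
\item (Backelin \cite{Bac}.) For each $\varepsilon>0$ there is $C$ such that, for every $F$, at most $\varepsilon2^{F/2}$ numerical semigroups with Frobenius number $F$ have $|m-F/2|>C$.
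\end{enumerate}

From now on, let $\alpha=\varphi^{-1}=0.61803\ldots$ and $\beta=\varphi^{-2}=0.38196\ldots$, so that $\alpha+\beta=1$.

\begin{defi}
A numerical semigroup is \emph{$\eta$-typical} if it satisfies the following conditions.
\begin{enumerate}[label=\arabic*)]
\item $F\leq(2+\eta)m$.
\item For each integer $0\leq x\leq m$, the number of gaps in $(m,m+x]$ is within $\eta m$ of $\beta x$.
\item At most $(\beta^2+\eta)m$ pairs of consecutive integers above $m$ consist of two gaps.
\end{enumerate}
\end{defi}

Estimates of the following kind are familiar from \cite{KY,Zhu,BKS}. We prove the version that we need.

\begin{lemma}\label{lem:typical}
For each $0<\eta<1$ there is $\psi<\varphi$ such that all but $O(\psi^g)$ numerical semigroups of genus $g$ are $\eta$-typical.
\end{lemma}

\begin{proof}
Declare each integer in $(m,2m)$ to be a gap independently with probability $\beta$. Call the resulting pattern \emph{bad} if it violates 2) or 3) with $\eta/2$ in place of $\eta$. Changing one integer changes each of the counts involved by at most $2$. By the bounded differences inequality \cite{McD} and a union bound over $x$, a pattern is bad with probability at most $\exp(-cm)$ for large $m$, where $c>0$ depends only on $\eta$.

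Choose $0<\varepsilon\leq\min\{\eta,c\}/2$. By (A), it suffices to consider semigroups with $F\leq(2+\varepsilon)m$. These have $g/3\leq m\leq g+1$, and if one of them is not $\eta$-typical then its pattern is bad. Its pattern has $j\leq g-m+1$ gaps, and so has probability
\[ \alpha^{m-1-j}\beta^j=\varphi^{-(m-1+j)}\geq\varphi^{-g}. \]
For each $m$, therefore, at most $\varphi^g\exp(-cm)$ bad patterns arise. Each extends beyond $2m$ in at most $2^{\varepsilon m}$ ways. Summing over $m$ gives at most $(g+1)\varphi^g\exp(-cg/6)$ semigroups.
\end{proof}

Below, the constants implied by $O(\eta m)$ are absolute, and $m$ is taken to be large in terms of $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:density}]
The number $s_i-2i$ equals $m-1$, plus the number of gaps in $[m,s_i]$, minus the number of elements in $[m,s_i]$. Since $\beta<\frac12$, an $\eta$-typical semigroup has
\[ s_i-2i\leq m+O(\eta m),\qquad k=\alpha m+O(\eta m),\qquad g=(1+\beta)m+O(\eta m). \]
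For a small fixed $\eta$, Theorem \ref{thm:ladder} applies. Part 1) now follows from Lemma \ref{lem:typical}.

For part 2), there are at least $2^{\lfloor(F-1)/2\rfloor}$ semigroups with Frobenius number $F$, since any set of integers in $(F/2,F)$ may be taken as the positive elements below $F$. By (B), it suffices to show for each fixed $C$ that the exceptions with $|m-F/2|\leq C$ number $o(2^{F/2})$. For such an $m$ there are at most $2^{F/2+C}$ subsets of $(m,F)$. By the bounded differences inequality, all but a proportion $o(1)$ of them contain half of every initial segment of $(m,F)$, up to an error of $F^{2/3}$. The semigroups arising from these subsets have
\[ s_i-2i\leq m+o(m),\qquad k=m/2+o(m),\qquad g=3m/2+o(m), \]
so Theorem \ref{thm:ladder} applies again.
\end{proof}

\section{Chains of Recurrent Theta Graphs}\label{sec:chains}

It remains to prove Theorem \ref{thm:chain}. Every divisor is submodular on a cycle with distinct marked vertices \cite{Pfl22}, and on a theta graph marked in the interiors of two different strands \cite[Theorem 1.12]{PS}. This property passes to chains \cite[Theorem 3.11]{Pfl22}. We will use only blocks of these two kinds.

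The gaps of a typical semigroup are displaced from $1,\ldots,g$ by a total distance of order $g^2$, and at most $g$ blocks are available. We therefore need blocks that move many chosen gaps simultaneously.

\subsection{Theta graphs with prescribed recurrence}

\begin{prop}\label{prop:theta}
Let $n_1,n_2$ be integers of the same parity with $n_1\leq n_2\leq2n_1-4$, and let $N\geq n_2$. There is a theta graph $B$, marked in the interiors of two different strands, such that
\[ R(B)\cap[1,N]=\{1\}\cup\{n_1,n_1+2,\ldots,n_2\}. \]
\end{prop}

Since $n_1\geq4$, this set contains no two consecutive integers, as Lemma \ref{lem:attach} requires.

\begin{proof}
Consider a theta graph with strands of lengths $a,b,c$. By \cite[Proposition 2.14]{PS}, its divisor classes of degree $1$ are identified with
\[ \Z^3/\langle(1,1,1),(a,-b,0),(a,0,-c)\rangle, \]
in such a way that the vertices at distance $x$ from a fixed trivalent vertex along the three strands are $(x,0,0)$, $(0,x,0)$ and $(0,0,x)$. Thus $(X,Y,Z)$ is an effective class exactly when the following holds.
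\begin{itemize}
\item[$(*)$] For some integers with $p_1+p_2+p_3=0$, two of the numbers $X+p_1a$, $Y+p_2b$, $Z+p_3c$ are equal, and the remaining one exceeds them by an amount between $0$ and the length of its strand.
\end{itemize}
Condition $(*)$ makes sense for real parameters and is invariant under scaling. We first choose real parameters, and make them integral at the end.

Place $v$ at $(\frac{a-1}2,0,0)$ and $u$ at $(0,\frac{b+1}2,0)$. Then $2(v-u)$ is represented by $(a-1,-b-1,0)$, and hence by $(0,0,1)$. It follows that $nv-(n-1)u$ is represented by
\[ \left(0,\tfrac{b+1}2,t\right)\ \text{ if }n=2t,\qquad \left(\tfrac{a-1}2,0,t\right)\ \text{ if }n=2t+1. \]
We must decide $(*)$ for these points when $t\geq1$. Let $t_i=\lfloor n_i/2\rfloor$, so that $t_1\leq t_2\leq2t_1-2$. Choose real numbers $z>1$ and $c>0$, with $1,z,c$ linearly independent over $\Q$, such that
\begin{equation}\label{eq:window}
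t_1-1<z+c<t_1,\qquad t_2<z+2c<t_2+1.
\end{equation}
This is possible because taking $z+c$ close to $t_1$ and $z+2c$ close to $t_2$ makes $z$ close to $2t_1-t_2\geq2$.

If $n_1$ is odd, put $(a,b)=(2z+1,z)$. If $n_1$ is even, put $(a,b)=(z,2z-1)$. In both cases $u$ and $v$ are interior to their strands. The third number in $(*)$ is always $t+p_3c$, and the first two are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
n_1 & n & X+p_1a & Y+p_2b\\\hline
\text{odd}&\text{odd}& (2p_1+1)z+p_1 & p_2z\\
\text{odd}&\text{even}& 2p_1z+p_1 & (p_2+\frac12)z+\frac12\\
\text{even}&\text{even}& p_1z & (2p_2+1)z-p_2\\
\text{even}&\text{odd}& (p_1+\frac12)z-\frac12 & 2p_2z-p_2\\\hline
\end{array}
\]
By linear independence, no entry equals $t+p_3c$ when $t\geq1$. The two entries in the second row are never equal, and the same is true of the fourth row. In the first row they are equal only for $(p_1,p_2)=(0,1)$, and in the third only for $(p_1,p_2)=(1,0)$. In these two cases the common value is $z$ and $p_3=-1$, so $(*)$ becomes $0\leq t-c-z\leq c$. By \eqref{eq:window}, this means $t_1\leq t\leq t_2$. So for $n\geq2$, condition $(*)$ holds exactly for $n=n_1,n_1+2,\ldots,n_2$.

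Finally, let $(z,c)$ vary in a small neighborhood and restrict to $n\leq N$. In any solution of $(*)$, the numbers $p_1a,p_2b,p_3c$ have bounded differences, and they are neither all positive nor all negative. So only finitely many triples $(p_1,p_2,p_3)$ are relevant, and each imposes a closed condition. Hence $(*)$ continues to fail nearby wherever it failed. Wherever it held, it continues to hold as long as \eqref{eq:window} does. We may therefore take $z$ and $c$ rational. Scaling to clear all denominators, including those in the positions of $u$ and $v$, gives the required graph.
\end{proof}

\subsection{Assembling the chain}

For a set of genus $\tilde g$ with gaps $x_1>\cdots>x_{\tilde g}$, let
\[ \mu_i=x_i-(\tilde g+1-i) \]
be the number of positive elements below $x_i$, and let $\mu_i=0$ for $i>\tilde g$. The set is determined by its genus and the partition $\mu$. In these terms, Lemma \ref{lem:attach} says that attaching a block $B$ of genus $\gamma$ adds $1$ to exactly those parts $\mu_i$, with $i\leq\tilde g$, for which
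\begin{equation}\label{eq:rule}
\tilde g+\gamma+1-i+\mu_i\in R(B)\qquad\text{and}\qquad(i=1\ \text{ or }\ \mu_{i-1}>\mu_i).
\end{equation}
In particular, a cycle of very large torsion order raises the genus by $1$ and leaves $\mu$ unchanged. We call such a cycle a \emph{spacer}. To realize a semigroup of genus $g$, it therefore suffices to realize its partition on a chain of genus \emph{at most} $g$.

\begin{proof}[Proof of Theorem \ref{thm:chain}]
By Lemma \ref{lem:typical}, it suffices to realize an $\eta$-typical semigroup, where $\eta$ is a small absolute constant and $m$ is large. Let $\mu$ be its partition, which has $e=g-m+1$ nonzero parts, and put $d(i)=i+\mu_i-1$. Typicality gives $e=\beta m+O(\eta m)$, and $x_i=2m-i/\beta+O(\eta m)$ for $1\leq i\leq e$. Since $1/\beta-2=\alpha$, we obtain
\begin{equation}\label{eq:shape}
d(i)=x_i-g+2i-2=\alpha(m-i)+O(\eta m)\qquad(1\leq i\leq e).
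\end{equation}

We build $\mu$ one antidiagonal at a time. Let $\mu^t_i=\min\{\mu_i,\max\{0,t+1-i\}\}$. Passing from $\mu^{t-1}$ to $\mu^t$ adds $1$ to the parts indexed by
\[ I_t=\{1\leq i\leq\min\{t,e\}:\ d(i)\geq t\}. \]
We call this \emph{stage $t$}. Let $t_0=\min\{e,d(1),\ldots,d(e)\}$. By \eqref{eq:shape} and $\alpha^2=\beta$, we have $t_0=\beta m+O(\eta m)$. The partition $\mu^{t_0}$ is the staircase $(t_0,t_0-1,\ldots,1)$, which is realized by $t_0+1$ cycles of torsion order $2$ (Example \ref{eg:cycles}). We begin with this chain, followed by $\lceil0.055m\rceil$ spacers. From this point on the genus exceeds $e$.

\medskip\noindent\textbf{The effect of one theta graph.}
Suppose we are in stage $t>t_0$, the current genus is $\tilde g$, and $[i,i']\subseteq I_t$ is an interval of indices not yet treated. For $j\in[i,i']$ the current $j$th part is $t-j$, and the preceding part, if there is one, is larger. Put
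\[ y_j=\tilde g+t-1-2j. \]
For $\gamma=2$, the number tested in \eqref{eq:rule} for the index $j$ is $y_j+4$. Distinct indices test distinct numbers, all greater than $1$. So by Proposition \ref{prop:theta}, with $N$ sufficiently large, one theta graph increases exactly the parts indexed by $[i,i']$, provided that $y_i\leq2y_{i'}$. This inequality remains true if $\tilde g$ increases. Splitting dyadically, we conclude that $q$ theta graphs suffice to treat $[i,i']$ whenever
\begin{equation}\label{eq:dyadic}
0<y_i\leq2^qy_{i'}.
\end{equation}

Divide each $I_t$ into maximal intervals. Call such an interval \emph{long} if it contains $1$, and \emph{short} otherwise.

\medskip\noindent\textbf{Short intervals.}
If $[i,i']$ is a short interval of $I_t$, then $d(i-1)<t\leq d(i)\leq d(i-1)+1$. Hence $t=d(i)$, and the gaps $x_i$ and $x_{i-1}$ are consecutive. So there are at most $(\beta^2+\eta)m$ short intervals in all stages together. Since $d(i')\geq d(i)$, equation \eqref{eq:shape} gives $y_i-y_{i'}=2(i'-i)=O(\eta m)$. On the other hand,
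\[ y_{i'}\geq2t_0+0.055m-2e=0.055m+O(\eta m). \]
For small $\eta$, one theta graph therefore suffices for each short interval.

\medskip\noindent\textbf{Long intervals.}
There is one long interval $[1,i']$ in each stage with $t_0<t\leq d(1)$. Write $t=t_0+\sigma m$. By \eqref{eq:shape},
\[ 0<\sigma\leq\alpha-\beta+O(\eta),\qquad i'\leq m-t/\alpha+O(\eta m)=(\beta-\varphi\sigma)m+O(\eta m). \]
We allot $q(\sigma)$ theta graphs to this interval, where
\[ q(\sigma)=\begin{cases}4&\text{if }\sigma\leq0.016,\\ 2&\text{if }0.016<\sigma\leq0.057,\\ 1&\text{if }\sigma>0.057.\end{cases} \]
Any allotted theta graph that is not needed is replaced by two spacers. When stage $t$ begins, the genus is then at least $t_0+P(\sigma)m-O(1)$, where
\[ P(\sigma)=0.055+2\int_0^\sigma q(s)\,ds. \]
Condition \eqref{eq:dyadic} for $[1,i']$ holds if $(1-2^{-q})(\tilde g+t)\geq2i'+1$. For small $\eta$ and large $m$, it is therefore enough that
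\[ (1-2^{-q(\sigma)})\big(2\beta+\sigma+P(\sigma)\big)>2\beta-2\varphi\sigma \]
hold with a fixed positive margin. On each of the three ranges of $\sigma$, the left side increases and the right side decreases. So only the left endpoints need to be checked.
\[
\begin{array}{|c|c|c|c|c|}\hline
\sigma&q&P(\sigma)&\text{left side}&\text{right side}\\\hline
0&4&0.055&>0.7677&<0.7640\\
0.016&2&0.183&>0.7221&<0.7122\\
0.057&1&0.347&>0.5839&<0.5795\\\hline
\end{array}
\]
Thus every stage can be completed, and the resulting chain has partition $\mu$.

\medskip\noindent\textbf{The total genus.}
We have $P(\alpha-\beta)<0.7052$ and $2\beta^2<0.2918$. The genus of the chain is therefore at most
\[ t_0+\big(P(\alpha-\beta)+2\beta^2\big)m+O(\eta m)\leq e+0.997m+O(\eta m). \]
For small $\eta$ and large $m$ this is less than $e+m-1=g$. Adding spacers until the genus is $g$ completes the proof.
\end{proof}

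\begin{thebibliography}{99}

\bibitem{Ami} O. Amini, \emph{Logarithmic tree factorials}, preprint, 2016.

\bibitem{Bac} J. Backelin, \emph{On the number of semigroups of natural numbers}, Math. Scand. 66 (1990), 197--215.

\bibitem{Bak} M. Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory 2 (2008), 613--653.

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{Bor} A. Borz\`i, \emph{Weierstrass sets on finite graphs}, arXiv:2104.07121.

\bibitem{BKS} M. Bras-Amor\'os, N. Kaplan and D. Singhal, \emph{The shape of a random numerical semigroup}, arXiv:2604.26127.

\bibitem{Buc} R.-O. Buchweitz, \emph{On Zariski's criterion for equisingularity and non-smoothable monomial curves}, preprint, Universit\"at Hannover, 1980.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Existence, decomposition, and limits of certain Weierstrass points}, Invent. Math. 87 (1987), 495--515.

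\bibitem{HKN} J. Hladk\'y, D. Kr\'al' and S. Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A 120 (2013), 1521--1538.

\bibitem{Hur} A. Hurwitz, \emph{\"Uber algebraische Gebilde mit eindeutigen Transformationen in sich}, Math. Ann. 41 (1893), 403--442.

\bibitem{KMP} C. X. Kang, G. L. Matthews and J. D. Peachey, \emph{On Laplacian monopoles}, arXiv:1910.05614.

\bibitem{KY} N. Kaplan and L. Ye, \emph{The proportion of Weierstrass semigroups}, J. Algebra 373 (2013), 377--391.

\bibitem{KaYa} S. Kawaguchi and K. Yamaki, \emph{Rank of divisors on hyperelliptic curves and graphs under specialization}, Int. Math. Res. Not. IMRN (2015), 4121--4176.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics, 1989, Cambridge Univ. Press, 148--188.

\bibitem{Pfl17} N. Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A 150 (2017), 182--207.

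\bibitem{Pfl18} N. Pflueger, \emph{On nonprimitive Weierstrass points}, Algebra Number Theory 12 (2018), 1923--1947.

\bibitem{Pfl22} N. Pflueger, \emph{Hurwitz--Brill--Noether general marked graphs via the Demazure product}, preprint, 2022.

\bibitem{PS} N. Pflueger and N. Solomon, \emph{Twice-marked banana graphs \& Brill--Noether generality}, Algebr. Comb. 8 (2025), 1415--1457. Numbering follows the revised arXiv version.

\bibitem{Zhai} A. Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum 86 (2013), 634--662.

\bibitem{Zhu} D. G. Zhu, \emph{Sub-Fibonacci behavior in numerical semigroup enumeration}, arXiv:2202.05755.

\end{thebibliography}
\end{document}
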